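\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\eps}{\varepsilon}

\title{Heavy Tails in Fluid-Stable\\ FIFO and Static Priority Queueing Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A multiclass queueing network with light-tailed primitives and a stable fluid limit model has steady-state queue lengths with finite moments of all orders. Gamarnik and Meyn showed that the tail need not be exponential. Their example uses infinite service rates and a randomized policy computed from the desired tail. It leaves open whether a standard scheduling policy can behave in this way, and whether this can happen for more than an exceptional set of rates.

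We answer both questions affirmatively. We construct two re-entrant lines with Poisson arrivals and exponential service times, one under first-in-first-out (FIFO) and one under static buffer priorities. On an open set of rates, each has a stable fluid limit model and a quasi-polynomial stationary tail, and is not exponentially ergodic. For the priority line, which has fifteen classes, the tail is $\exp(-\Theta(\log^2 s))$. For the FIFO line it lies between $\exp(-O(\log^3 s))$ and $\exp(-\Omega(\log^2 s))$.
\end{abstract}

\section{Introduction}

Buffer sizing and large deviations analysis of queueing networks rest on the expectation that a stable network with light-tailed inputs has an exponentially decaying queue length distribution. This has been proved for generalized Jackson networks \cite{GZ} and for multiclass networks with a suitable Lyapunov function \cite{BGT}. Geometric convergence to steady state is known for acyclic networks \cite{DownMeyn} and for certain feedback policies \cite{Meyn}.

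For general multiclass networks the usual load condition does not even imply stability, either under static priorities \cite{KS,RS} or under FIFO \cite{Bramson94}. The standard sufficient condition is stability of the fluid limit model \cite{Dai,Stolyar}. Dai and Meyn \cite{DaiMeyn} showed that, for light-tailed primitives, it also yields all polynomial moments in steady state.

Gamarnik and Meyn \cite{GM} considered the conjecture that it yields an exponential moment. They refuted it with a four-buffer network in which $\|Q\|^{\log\|Q\|}$ has infinite stationary mean. Two of their service rates are infinite. Their servers choose between buffers at random, with probabilities that vary with the queue length and are defined through the function $s^{\log s}$ itself. The heavy tail is thus written into the policy. The conjecture could still have been true for FIFO and for static priorities, which have no such adjustable functions, or at least for almost every choice of rates. We know of no earlier work that decides this.

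We show that it is false for both policies, on an open set of finite rates, and for networks with a single route. Under static priorities the queue length process is a random walk on $\mathbb{Z}_+^{15}$ whose jump rates depend only on which coordinates vanish, and we determine the order of the logarithm of its tail.

The construction nests two cycles of the type found in \cite{KS,RS}. A turn of the inner cycle multiplies a small backlog by a constant, but succeeds only with small probability. Growth from size $1$ to size $n$ takes about $\log n$ turns and so has polynomially small probability. A turn of the outer cycle multiplies the whole population, and at size $n$ it requires one such complete run of the inner cycle. Hence the outer cycle is invisible in the fluid limit, while reaching size $s$ has probability about $\prod_{2^k\le s}2^{-ck}=\exp(-\Theta(\log^2s))$.

The last product is the mechanism of \cite{GM}. What is new is that the network produces its factors by itself. We borrow several other ideas. Long runs of quick visits, which make a FIFO station hold jobs back, are due to Bramson \cite{Bramson94}. Mutual blocking of two priority classes underlies the virtual stations of \cite{DVV}. Random branching of fluid paths is studied in \cite{FMM}. Products of random gains are a classical source of power laws \cite{Kesten}; for polling systems see \cite{MMPP}. Sampling at state-dependent times goes back to \cite{MM}.

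Section~\ref{s:main} states the result and Section~\ref{s:net} defines the networks. Section~\ref{s:C} contains the main estimate. Stability and the upper bound on the tail are proved in Section~\ref{s:stab}, and the lower bound in Section~\ref{s:low}. Two martingale lemmas are proved in the Appendix.

We use the following notation. For a function of time, $f(s,t]=f(t)-f(s)$. The letter $K$ denotes an \emph{absolute} constant that may change from line to line, and $K_1,K_2,K_3$ are fixed absolute constants. None of them depends on the design parameters $\alpha,\eta,\ell$ introduced below. The symbols $O,\Omega,o$ and the word ``large'' may depend on the network and on other fixed quantities, but not on the initial state.

\section{Model description and main result}\label{s:main}

A \emph{re-entrant line} has $N$ classes, each attached to a single-server station with unlimited waiting room. Jobs arrive in a Poisson stream of rate $\lambda$, pass through the classes in order, and leave. Service times in class $c$ are exponential with rate $\nu_c\in(0,\infty)$.

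Under a \emph{static priority} policy each station has a fixed ranking of its classes and serves, preemptively, the first job of its highest nonempty class. The state is the vector of queue lengths. Under \emph{FIFO} a job joins the end of its station's queue whenever it enters a new class, and the state lists the classes of the jobs in each queue in order. In both cases the state $Q(t)$ is a countable Markov chain. We write $\|x\|$ for the number of jobs in state $x$, and $0$ for the empty state.

The chain is built from independent unit Poisson processes $\Pi_0,\dots,\Pi_N$. There are $\Pi_0(\lambda t)$ arrivals by time $t$, and $\Pi_c(\nu_cu)$ completions in class $c$ once it has been served for time $u$.

For each vector of queue lengths fix an initial state with these queue lengths (under FIFO, in any order), and drive all the resulting processes by the same $\Pi_c$. A \emph{fluid limit} is a locally uniform limit, along some sequence $\kappa\to\infty$ and some sequence of these initial states, of $\kappa^{-1}$ times the queue length vector at time $\kappa t$. As in \cite{GM}, the fluid limit model is \emph{stable} if there is a constant $T_0$ such that, almost surely, every fluid limit $q$ with $\|q(0)\|\le1$ vanishes on $[T_0,\infty)$. This concerns actual limits. The deterministic fluid equations can have other solutions \cite{Bramson99}, and we do not assert that those are stable.

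The chain is \emph{exponentially ergodic} if, from every initial state, its law converges to an invariant law exponentially fast in total variation.

\begin{theorem}\label{t:main}
Let $\gamma=2$ for static priorities and $\gamma=3$ for FIFO. For each of the two disciplines there is a re-entrant line, and a nonempty open set of rates $(\lambda,\nu_1,\dots,\nu_N)\in(0,\infty)^{N+1}$, on which the following hold.
\begin{enumerate}
\item Every station has load less than one, the fluid limit model is stable, and there is a unique invariant probability measure $\pi$.
\item There are $c_1,c_2>0$ such that for all large $s$,
\[
\exp(-c_1\log^\gamma s)\ \le\ \pi\{x:\|x\|\ge s\}\ \le\ \exp(-c_2\log^2s).
\]
\item The total variation distance between $\pr_0(Q(t)\in\cdot)$ and $\pi$ is at least $\exp(-O(\log^\gamma t))$ for large $t$. In particular the chain is not exponentially ergodic.
\end{enumerate}
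The priority line has $8$ stations and $15$ classes. The FIFO line has $9$ stations.
\end{theorem}

Thus $\E_\pi\exp(\|Q(0)\|^a)=\infty$ for every $a>0$. For FIFO we do not determine the exact power of the logarithm.

\section{The networks}\label{s:net}

Both routes consist of fifteen \emph{stages}, placed as follows.
\[
\begin{array}{c|ccccccccccccccc}
\text{stage}&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15\\ \hline
\text{station}&\sA&\sP&\sV&\sC&\sC&\sD&\sV&\sE&\sP\text{ or }\sS&\sA&\sB&\sB&\sR&\sC&\sE
\end{array}
\]
In the \emph{priority line} each stage is one class and stage 9 is at $\sP$. The rankings, highest first, are
\[
\sA:(10,1),\quad \sP:(2,9),\quad \sV:(7,3),\quad \sC:(4,5,14),\quad \sE:(15,8),\quad \sB:(11,12).
\]
In the \emph{FIFO line} stage 9 has its own station $\sS$. Each of the stages $5,8,12,14$ consists of $\ell$ consecutive classes at the indicated station, and every other stage is one class.

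Let $m_k$ be the sum of the mean service times in stage $k$, and $\mu_k=1/m_k$. Stages $1,5,8,12,14$ are called \emph{quick}. Let $0<\alpha\le10^{-3}$, $\beta=\alpha^5$ and $0<\eta\le\alpha^{10}$. The set of rates is defined by three conditions, and is clearly open and nonempty.
\begin{enumerate}
\item[(a)] $\lambda,\mu_4,\mu_6,\mu_7,\mu_9,\mu_{10},\mu_{13}$ differ by less than one percent from $10^{-4}$, $1$, $10^{-3}$, $2\cdot10^{-3}$, $20$, $10$, $1$ respectively.
\item[(b)] $\mu_2/\mu_4$ and $\mu_3/\mu_4$ lie in $(1+\eta,1+2\eta)$, and $m_k<\eta$ for each quick stage.
\item[(c)] $1-\mu_{13}m_{15}\in(\alpha,2\alpha)$ and $1-\lambda m_{11}\in(\beta,2\beta)$.
\end{enumerate}
We first take $\alpha$ small in terms of the absolute constants in the proofs, then $\eta$ small in terms of $\alpha$, and finally $\ell$ large in terms of both.

The stations other than $\sB$ and $\sR$ form the \emph{core}. We shall use the bounds
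\begin{equation}\label{e:num}
\begin{gathered}
\mu_2,\ \mu_3,\ \mu_{15},\ m_4+m_5\le1.02,\qquad m_2+\dots+m_5\le3.1,\\
0.49\le\mu_6m_7\le\mu_6m_7+\mu_{13}m_{14}\le0.52,\\
\lambda\sum_{k\text{ in the core}}m_k\le0.2,\qquad \lambda(m_{11}+m_{12})\le1-\beta/2 .
\end{gathered}
\end{equation}
Since also $\lambda m_{13}<1/2$, all loads are less than one.

Informally, the lines work as follows. When $\sA$ releases a large batch from stage 1, it reaches $\sC$ slightly faster than stage 4 can serve it. Usually $\sC$ soon empties anyway. Jobs then pass to the slow station $\sD$, whose output occupies half of $\sV$ and throttles the rest of the batch. With small probability stage 4 does not empty, $\sD$ is starved, and $\sC$ is blocked for a long time. If $\sR$ has a backlog, its output piles up in stage 14 meanwhile. This pile starts a very long busy period at $\sE$, which collects jobs in stage 8. Those jobs later occupy $\sA$ in stage 10 while a larger batch forms in stage 1. This is the inner cycle. In the outer cycle, a large batch leaving the core starts a very long busy period at $\sB$, which refills $\sR$.

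Let $Q_k(t)$ be the number of jobs in stage $k$, let $Q_{\le k}=Q_1+\dots+Q_k$, and let $g(t)$ be the number of jobs in the core. Let $D_k(t)$ count departures from stage $k$, let $D_0(t)$ count arrivals, and let $Z_k(t)$ be the time spent serving stage $k$. Put $M_0(t)=D_0(t)-\lambda t$. For $k\ge1$ let $M_k(t)$ be the sum of $1/\nu_c$ over all completions in the classes $c$ of stage $k$ up to time $t$, minus $Z_k(t)$. These are martingales. Set
\[
\Delta(s,t)=1+\max_k\sup_{s\le u\le v\le t}|M_k(v)-M_k(u)| ,
\]
and define $\Delta'$ in the same way using only $k\in\{2,\dots,7,13,14\}$. For a stage that is not quick,
\begin{equation}\label{e:flow}
|D_k(s,t]-\mu_kZ_k(s,t]|\le K\Delta(s,t).
\end{equation}
If at every time in $[s,t)$ some server is working on a stage from a set $I$, then
\begin{equation}\label{e:work}
t-s\le\sum_{k\in I}m_kn_k+K\Delta(s,t),
\end{equation}
where $n_k$ is the number of jobs that are in stage $k$ at some time in $[s,t)$. In both bounds $\Delta'$ can replace $\Delta$ when only its stages are involved.

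We call the sum in \eqref{e:work} the \emph{work}. If it is at most $\rho(t-s)+h$ with $\rho<1$, then $t-s\le(h+K\Delta)/(1-\rho)$. We typically apply this to a group of stations twice: once to show that the group empties, and again to bound the age of each later busy period. The content of the group is at most the number of jobs that entered during the current busy period.

\begin{lemma}\label{l:fluct}
\textup{(i)} For fixed $T$, with probability $1-O(1/r)$,
\[
\Delta(s,t)\le K\sqrt{(t-s+\log r)\log r}\qquad\text{for all }0\le s\le t\le Tr .
\]
\textup{(ii)} Given $\xi,\eps\in(0,1)$ there is $M$, depending on nothing else, such that for every deterministic $\sigma\ge0$ the following has probability at least $1-\eps$: for all $u\ge0$, both $\Delta(\sigma,\sigma+u)$ and $\Delta((\sigma-u)^+,\sigma)$ are at most $\xi u+M$.
\end{lemma}

A path satisfying (i) is called \emph{regular}. On such a path $\Delta(0,Tr)=O(r^{0.6})$, and $\Delta(s,t)\le\xi(t-s)+O(\log r)$ for every fixed $\xi>0$.

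\begin{lemma}\label{l:hold}
Let $(k,k')$ be $(4,14)$, $(15,8)$ or $(11,12)$, and suppose $Q_k\ge w>0$ on $[s,t]$. In the FIFO line suppose also that $\ell\,(m_kw-\Delta(s,t))>t-s$. Then every job entering stage $k'$ during $[s,t]$ is still there at time $t$.
\end{lemma}

\begin{proof}
In the priority line stage $k'$ is not served. In the FIFO line, each visit within $[s,t]$ waits for at least $w$ completions in stage $k$, so it lasts at least $m_kw-\Delta(s,t)$. The job needs $\ell$ visits.
\end{proof}

\section{The backlog at station $\sC$}\label{s:C}

The aim of this section is to show that, after an initial period, a large backlog at $\sC$ is unlikely. The estimate holds whatever the contents of $\sB$ and $\sR$.

\begin{prop}\label{p:C}
There is an absolute constant $K_1$ with the following property. Given $\delta,\eps\in(0,1)$ and $T>K_1$, there is $\eta_0>0$, depending on nothing else, such that if $\eta\le\eta_0$, $r$ is large and $g(0)\le r$, then
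\[
\pr\bigl(\sC\text{ holds at most $\delta r$ jobs throughout }[K_1r,Tr]\bigr)\ge1-\eps .
\]
\end{prop}

Let $W(t)$ be the sum of the mean service times that the jobs at $\sC$ still need before they next leave $\sC$. In the priority line we count only jobs in stages 4 and 5. The drift of $W$ is at most $5\eta$ when $W>0$, which leads to the following bound, proved in the Appendix.

\begin{lemma}\label{l:walk}
For every initial state, $\pr(W>0\text{ on }[0,t])\le40\eta W(0)+\exp(-200\eta^2t)$.
\end{lemma}

The next lemma is deterministic. It says that one emptying of $W$ throttles the remainder of a batch.

\begin{lemma}\label{l:race}
The following holds for every sufficiently small absolute constant $\xi_0>0$. Let $\sigma\ge0$, $L>0$, $M\ge1$ and $t_0=M/\xi_0$. Assume that
\begin{enumerate}
\item[\textup{(H1)}] $\Delta'(\sigma,\sigma+u)\le\xi_0u+M$ for all $u\ge0$;
\item[\textup{(H2)}] at time $\sigma$, stages $4,5,7$ are empty (priority line), or $\sV$ and $\sC$ together hold at most $M$ jobs (FIFO line);
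\item[\textup{(H3)}] for $0\le u<L$, at least $u/10-M$ jobs are in stage $2$ or $3$ at some time in $[\sigma,\sigma+u]$;
\item[\textup{(H4)}] the event $\{W(\sigma+t_0)\le2t_0,\ W>0\text{ on }[\sigma+t_0,\sigma+t_0+\sqrt r]\}$ does not occur.
\end{enumerate}
Then for $\sigma\le a\le b\le\sigma+L$,
\[
D_3(a,b]\le0.7(b-a)+K\bigl(\Delta'(\sigma,b)+t_0+\sqrt r\bigr).
\]
\end{lemma}

\begin{proof}
Take $\sigma=0$. For $u\ge t_0$, both $M$ and $\Delta'(0,15u)$ are at most $16\xi_0u$. Error terms of this kind are therefore arbitrarily small multiples of $u$, and we absorb them by rounding constants. In particular (H1) and (H2) give $W(t_0)\le2t_0$. By (H4), $W(u_1)=0$ for some $u_1\in[t_0,t_0+\sqrt r]$.

\emph{Step 1. If $u\ge t_0$ and $Q_6>0$ on $[u,v]$, then}
\begin{equation}\label{e:throttle}
D_3(a,b]\le0.7(b-a)+K\Delta'(0,b),\qquad 3u\le a\le b\le v .
\end{equation}
In the priority line let $a',b'$ be the first and last departure times from stage 3 in $(a,b]$. Stage 7 is empty at $b'$, so it has served every job that left stage 6 in $(a',b']$. Hence $Z_7(a',b']\ge0.49(b'-a')-K\Delta'$. Stage 3 gets only the remaining time, and \eqref{e:throttle} follows.

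In the FIFO line the work at $\sV$ at time $u$ is at most $1.6u$, so the jobs there have left by $3u$. The $i$ jobs leaving stage 3 in $(a,b]$ therefore joined $\sV$ after time $u$. They came from $\sP$, so the first and last joined at least $i/1.02-K\Delta'$ apart. Station $\sD$ was busy in between, and all the jobs that it sent to $\sV$ then are also served in $(a,b]$. Thus $b-a\ge1.49\,i/1.02-K\Delta'$, which gives \eqref{e:throttle}.

\emph{Step 2. If $t_0\le u<L$, then $D_3(0,u]\ge u/40$.}
Let $v\le u$. Apply (H3) at the last time before $v$ at which stage 2 is empty, if there is one, and \eqref{e:flow} afterwards. This shows that at least $v/10-M-K\Delta'$ jobs have been in stage 3 by time $v$. If stage 3 is empty at some $v\in[u/3,u]$, the claim follows. Otherwise $\sV$ is busy on $[u/3,u]$. Since $Z_7(0,u]\le0.53u$, we then have $Z_3(0,u]\ge0.13u$, and the claim follows again.

\emph{Step 3.} Suppose $t_0\le u<L$ and $W(u)=0$. By Step 2, at least $u/40$ jobs have entered stage 6 by time $u$. As $D_6(0,15u]\le0.02u$, we have $Q_6>0$ on $[u,15u]$. By Step 1 the work added to $W$ in $(u,15u]$ is at most
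\[
1.02\,(1.02\cdot2u+0.7\cdot12u)+0.1u<11u .
\]
By \eqref{e:work}, $W$ vanishes at some time in $[2u,15u]$.

If $u_1<L$, iterating Step 3 shows that $Q_6>0$ on $[u_1,L]$. Now use \eqref{e:throttle} after time $3u_1$, and \eqref{e:flow} before it.
\end{proof}

It remains to show that a bounded number of applications of this lemma covers all large batches. This needs care, because feedback in the network might give $\sC$ many chances to become blocked by the same batch. Under priorities this is prevented by mutual blocking of stages 2 and 10. Under FIFO it is prevented because the release times of a large batch are fixed well in advance.

In both proofs it suffices to obtain the bound $K\delta r$ in place of $\delta r$. Pathwise statements refer to paths that are regular on $[0,(T+22)r]$.

\begin{proof}[Proof of Proposition~\ref{p:C} for the priority line]
A \emph{run} is a maximal time interval on which $Q_2+\dots+Q_5>0$. During a run some server works on one of the stages $2,3,4,5,7$. If $[a,b)$ lies in a run and $n$ jobs are in stages 2--5 at some time in it, then \eqref{e:num} and \eqref{e:work} give
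\begin{equation}\label{e:run}
0.48(b-a)\le3.1n+m_7Q_7(a)+K\Delta'(a,b).
\end{equation}
Also $n\le Q_{\le5}(a)+\lambda(b-a)+o(r)$.

Stage 7 has top priority and load at most $0.52$. So for some $s_1=Kr$ we have $Q_7=o(r)$ from time $s_1$ on. By \eqref{e:run}, a run in progress at $s_1$ ends by some $s_2=Kr$. Call a run starting in $[s_1,Tr]$ \emph{large} if $Q_1\ge\delta r$ at its start, and \emph{small} otherwise. By \eqref{e:run}, small runs have age at most $K\delta r$.

A run starts with a completion in stage 1, so at that moment $Q_{10}=0$ and $Q_2=1$. While $Q_2>0$, stage 9 is not served, stage 10 stays empty, and $\sA$ is free to serve stage 1. Since $\mu_1\ge2\mu_2$, the gambler's ruin formula shows that in a large run, with conditional probability at least $1/2$, stage 2 stays nonempty until $\lceil\delta r\rceil$ of the waiting jobs have left stage 1. Different runs use different jobs, all present by time $Tr$. The expected number of large runs is therefore at most $2(1+\lambda T)/\delta$. Choose $J=J(\delta,\eps,T)$ so that with probability at least $1-\eps/4$ there are at most $J$.

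For each of the first $J$ large runs, let $\sigma$ be the first time in the run at which $Q_7=0$, and let $\sigma+L$ be the end of the run. Stage 3 is not served in the run before $\sigma$, so (H2) holds. By Lemma~\ref{l:fluct}(ii) and the strong Markov property, there is $M=M(\delta,\eps,T)$ for which (H1) fails with probability at most $\eps/(4J)$. By \eqref{e:run}, (H1) implies (H3) once $M$ is multiplied by an absolute constant. By Lemma~\ref{l:walk}, (H4) fails with probability at most $80\eta t_0+o(1)$. Choose $\eta_0$ so that $80\eta_0t_0\le\eps/(4J)$. Then, with probability at least $1-\eps$, there are at most $J$ large runs and $D_3(a,b]\le0.7(b-a)+o(r)$ within each of them.

Now let $s_2\le s\le t\le Tr$. A job that leaves stage 3 during $(s,t]$ in a small run was either in stage 1 or 2 at the start of the first small run meeting $(s,t]$, or arrived later. There are at most $\lambda(t-s)+K\delta r$ such jobs. Hence $D_3(s,t]\le0.71(t-s)+K\delta r$, and the work entering $\sC$ in $(s,t]$, including stage 14, is at most $0.75(t-s)+K\delta r$. Since $\sC$ holds at most $Kr$ jobs at $s_2$, it empties by time $Kr$ and holds at most $K\delta r$ jobs afterwards.
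\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:C} for the FIFO line]
Feed a copy of the departures from stage 1 into an auxiliary single-server queue, initially empty, with deterministic service time $10$. Call $t$ \emph{clear} if this queue has finished by time $t$ all jobs that reached it before $t$. In that case at most $(t-s)/10$ jobs leave stage 1 in any interval $[s,t)$.

Suppose the group $\{\sP,\sV,\sC\}$ is nonempty on $[0,t)$. Then \eqref{e:work} gives $t\le Kr+(3.1\lambda+0.52)t+o(r)$. So the group empties before some $s_1=Kr\ge2r$. Similarly, an auxiliary busy period in progress at $s_1$ ends by some $s_2=Kr$. If $t\ge s_1$ is clear and the group has a busy period of age $u$ just before $t$, then $u\le(0.31+0.52)u+K\Delta'(t-u,t)$. That is,
\begin{equation}\label{e:clear}
u\le K\Delta'(t-u,t)=o(r).
\end{equation}

Call an auxiliary busy period starting in $[s_1,Tr]$ \emph{large} if it serves at least $2\delta r$ jobs. We show that its start $\sigma$ is known in advance. Let $\mathcal G_t$ be generated by the history up to $t$ together with the entire Poisson processes of stages 1 and 10. Since $\sA$ is FIFO, the times at which jobs that arrived by time $s$ leave stage 1 are $\mathcal G_s$-measurable. The intensities of completions at the other stations are unchanged in this filtration. So Lemma~\ref{l:fluct}(ii) for $\Delta'$, and Lemma~\ref{l:walk}, remain valid conditionally on $\mathcal G_s$.

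Let $s$ be the multiple of $\delta r$ in $(\sigma-2\delta r,\sigma-\delta r]$. Job number $\lceil2\delta r\rceil$ of the busy period leaves stage 1 by time $\sigma+20\delta r$. If job number $\lceil\delta r\rceil$ had arrived to the network after $s$, there would be at least $\delta r-1$ arrivals in an interval of length $22\delta r$. This is impossible on a regular path.

Now feed the auxiliary queue only with jobs that arrived to the network by time $s$. At most one of its busy periods with at least $\delta r$ jobs can start in $[s+\delta r,s+2\delta r)$. Let $\sigma_s$ be this start, or $s+\delta r$ if there is none. Then $\sigma_s$ is $\mathcal G_s$-measurable, and we have shown that every large busy period starts at one of the times $\sigma_s$. There are at most $J=T/\delta+1$ of them.

Conditionally on $\mathcal G_s$ the time $\sigma_s$ is deterministic. Choose $M'=M'(\delta,\eps,T)$ so that the two-sided bound of Lemma~\ref{l:fluct}(ii), with constants $\xi_0,M'$, holds for $\Delta'$ around $\sigma_s$ on $[s,\infty)$, except with probability $\eps/(3J)$. Suppose that it holds and that a large busy period of length $L$ starts at $\sigma=\sigma_s$. This time is clear. By \eqref{e:clear} the age $u$ is less than $\sigma-s$, and so $u\le K(\xi_0u+M')$. For $\xi_0$ small this gives $u\le KM'$. Hence the group holds at most $KM'$ jobs at $\sigma$, and (H1) and (H2) hold with $M=KM'$. Condition (H3) holds because the auxiliary queue is busy. Choose $\eta_0$ so that $80\eta_0t_0\le\eps/(3J)$. With probability at least $1-\eps$, Lemma~\ref{l:race} then applies to every large busy period.

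Let $t\in[s_2,Tr]$. Suppose first that $t$ lies in a large busy period. At its start $\sC$ held at most $M$ jobs, and in any subinterval $(a,b]$ it receives work at most $0.75(b-a)+o(r)$. So $\sC$ holds $o(r)$ jobs at $t$. Otherwise there is a clear time $t'\ge s_1$ in $[t-20\delta r,t]$. By \eqref{e:clear}, $\sC$ was empty within time $o(r)$ before $t'$, so it holds at most $K\delta r$ jobs at $t$.
\end{proof}

\section{Stability of the fluid limit model}\label{s:stab}

We prove Part 1 of Theorem~\ref{t:main} and the upper bound in Part 2. Both follow from the next result.

\begin{theorem}\label{t:drain}
There are an absolute constant $K_3$ and a constant $T_2$ such that, uniformly over $\|x\|\le n$,
\begin{enumerate}
\item[\textup{(i)}] for each fixed $T$, $\ \pr_x\bigl(g\le n^{2/3}\text{ on }[K_3n,Tn]\bigr)\ge1-O(n^{-1/3})$;
\item[\textup{(ii)}] $\pr_x\bigl(\|Q(T_2n)\|>n^{3/4}\bigr)=O(n^{-1/3})$.
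\end{enumerate}
\end{theorem}

We first pass from station $\sC$ to the whole core. Let $\mathcal H$ be the group of core stations other than $\sC$ and $\sE$. It serves only stages $k\le10$.

\begin{lemma}\label{l:core}
Let $r$ be large and $g(0)\le r$. On a regular path on which $\sC$ holds at most $\delta r$ jobs during $[K_1r,Tr]$, the work entering $\sE$ in any $(s,t]\subset[K_1r,Tr]$ is at most
\begin{equation}\label{e:E}
(1-\alpha/2)(t-s)+2\delta r .
\end{equation}
Moreover $g\le K_2\delta r/\alpha$ on $[K_2r/\alpha,Tr]$, for an absolute constant $K_2\ge\max(K_1,1)$.
\end{lemma}

\begin{proof}
We have $D_{14}(s,t]\le\delta r+\mu_{13}(t-s)+o(r)$ and $D_7(s,t]\le\mu_7(t-s)+o(r)$, which gives \eqref{e:E}. Since $g(K_1r)\le Kr$, station $\sE$ empties by time $Kr/\alpha$ and then holds at most $K\delta r/\alpha$ jobs.

If $\mathcal H$ is nonempty on $[s,t)$, then \eqref{e:work} gives $t-s\le KQ_{\le10}(s)+0.2(t-s)+o(r)$. So $\mathcal H$ empties within a further time $Kr/\alpha$. Just before each later busy period of $\mathcal H$, all core jobs are at $\sC$ or $\sE$. The age of that period, and the value of $Q_{\le10}$ during it, are therefore at most $K\delta r/\alpha$.
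\end{proof}

\begin{lemma}\label{l:poly}
If $g(0)=0$, then $\pr(\sup_{t\le n}g(t)>u)=O(n/u^2)$ for $n\ge1$. There is a constant $r_0$ such that, from any state, the expected time until $g\le r_0$ is $O(g(0))$.
\end{lemma}

\begin{proof}
Use Proposition~\ref{p:C} and Lemma~\ref{l:core} with $T=T_1:=K_2/\alpha$, $\delta=\alpha/(2K_2)$ and $\eps=(1+2T_1)^{-2}/8$. If $g(0)\le r$, then $g(T_1r)\le r/2$ with probability at least $1-\eps-o(1)$. The number of jobs entering the core by time $t$ is at most a Poisson variable of mean $(\lambda+\mu_{13})t\le1.02t$. Hence there is $r_0\ge1$ such that
\[
\E[g(T_1r)^2]\le r^2/2\qquad\text{whenever }r\ge\max(g(0),r_0).
\]
Put $\tau_0=0$, $Y_i=\max(g(\tau_i),r_0)$ and $\tau_{i+1}=\tau_i+T_1Y_i$. If $g(0)=0$, then $\E Y_i^2\le2r_0^2$ for all $i$. The maximum of $g$ on $[\tau_i,\tau_{i+1}]$ then has a bounded second moment too. At most $n+1$ of these intervals meet $[0,n]$, and Chebyshev's inequality gives the first claim. While $g(\tau_i)>r_0$, the conditional mean of $g(\tau_{i+1})$ is at most $g(\tau_i)/\sqrt2$. Summing the expected step lengths gives the second claim.
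\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:drain}]
Work on regular paths at scale $n$. If the core is nonempty on $[0,t)$, then \eqref{e:work} gives $t\le Kn+0.2t+o(n)$. So the core empties by some time $K_3n$. Applying Lemma~\ref{l:poly} at the first emptying time proves (i).

If $\sB$ is nonempty on $[s,t)$, then $(\beta/2)(t-s)\le KQ_{\le12}(s)+O(n^{0.6})$. On the event in (i), $\sB$ therefore empties within time $O(n)$ after $K_3n$. Each later busy period starts with $Q_{\le12}\le n^{2/3}+1$, so from then on $Q_{\le12}=O(n^{2/3})$. The same argument applied to $\sR$ shows that $Q_{\le13}=O(n^{2/3})$ after a further time $O(n)$. These time bounds do not depend on $T$, and (ii) follows.
\end{proof}

\begin{proof}[Proof of Part 1 and of the upper bound in Theorem~\ref{t:main}]
Let $d=1+2\lambda T_2$, $c=1/(12\log d)$ and $\Psi(s)=\exp(c\log^2s)$ for $s\ge1$. Then $\Psi(dn)=O(n^{1/6})\Psi(n)$. For a large $n_0$ define afresh
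\[
\tau_0=0,\qquad Y_i=\max(\|Q(\tau_i)\|,n_0),\qquad\tau_{i+1}=\tau_i+T_2Y_i,\qquad Y_i^*=Y_i+D_0(\tau_i,\tau_{i+1}] .
\]
Thus $\|Q\|\le Y_i^*$ on $[\tau_i,\tau_{i+1}]$. Given $Y_i=n$, the event $Y_i^*>dn$ has probability $e^{-\Omega(n)}$ and contributes $O(1)$ to the mean of $\Psi(Y_i^*)$. By Theorem~\ref{t:drain}(ii), the conditional mean of $\Psi(Y_{i+1})$ is at most
\[
\Psi(n_0)+\Psi(n^{3/4})+O(n^{-1/6})\Psi(n)+O(1)\ \le\ \Psi(n_0)+\Psi(n)/2,
\]
if $n_0$ is large enough. So $\E\Psi(Y_i)\le2\Psi(Y_0)$ for all $i$, and for $s\ge d$,
\begin{equation}\label{e:up}
\pr(Y_i^*\ge s)\le\frac{2\Psi(Y_0)}{\Psi(s/d)}+e^{-\Omega(s)} .
\end{equation}
It follows that for $t\ge1$ and large $s$,
\[
\frac1t\int_0^t\pr_0(\|Q(u)\|\ge s)\,du\le2T_2\sup_i\E_0[Y_i^*;\,Y_i^*\ge s]\le\exp(-\Omega(\log^2s)).
\]
These time averages are therefore tight. Any limit point is an invariant law satisfying the upper bound of Part 2. The empty state is accessible from every state, so the invariant law $\pi$ is unique and $\pi(0)>0$.

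For fluid stability put $p=N+2$ and let $\|x\|\le n$. Apply Theorem~\ref{t:drain}(ii) on $3p$ consecutive intervals of lengths $T_2d^in$, $0\le i<3p$, and let $T_3n$ be their total length. Except with probability $e^{-\Omega(n)}$, interval $i$ starts with at most $d^in$ jobs. So with probability $1-O(n^{-p})$ one of the intervals ends with $O(n^{3/4})$ jobs. Restart there and sum \eqref{e:up}, with $s=n^{7/8}$, over $O(n)$ steps. For every fixed $T$ we obtain
\[
\sup_{\|x\|\le n}\pr_x\Bigl(\sup_{T_3n\le t\le Tn}\|Q(t)\|\ge n^{7/8}\Bigr)=O(n^{-N-2}).
\]
There are at most $(n+1)^N$ queue length vectors of norm at most $n$. By the Borel--Cantelli lemma, almost surely, for each integer $T$ and all large $n$, this event occurs for none of them. Taking $n=\lceil2\kappa\rceil$ shows that the fluid limit model is stable with $T_0=3T_3$.
\end{proof}

\section{Lower bounds on the tail probability}\label{s:low}

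We follow one turn of the inner cycle in two lemmas, and then one turn of the outer cycle. A set of states is reached \emph{within budget $u$} if its hitting time $\tau$ satisfies $\tau+D_0(\tau)+D_{13}(\tau)\le u$. The budget bounds the elapsed time, the growth of the population, and the loss of jobs from $\sR$.

Let $\mathcal I(r)$ be the set of states with
\[
Q_{14}\ge r,\qquad Q_{\le10}\ge r,\qquad g\le20r .
\]
A state is \emph{primed, of size $j$}, if $Q_1=j$ and the following holds.
\begin{itemize}
\item Priority line: stages 2--10 are empty and $Q_{14}+Q_{15}\le j$.
\item FIFO line: the core stations other than $\sA$ hold at most $c_0\log j$ jobs in all, and every segment of the queue at $\sA$ with $i$ jobs of stage 1 has at most $2i+c_0\log j$ jobs of stage 10.
\end{itemize}
The constant $c_0$ depends on the network and is supplied by the next proof.

\begin{lemma}\label{l:A}
Let $r$ be large, $Q(0)\in\mathcal I(r)$ and $Q_{13}(0)\ge\alpha^{-3}r$. With probability at least $1/2$, a primed state of some size $j\in[10r,\alpha^{-2}r]$ is reached within budget $3\alpha^{-2}r$.
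\end{lemma}

\begin{proof}
Put $u_1=20K_1r$. Use Proposition~\ref{p:C} at scale $20r$, with $\delta=\alpha^2/20$, $\eps=1/4$ and $T=\alpha^{-2}$. With probability at least $1/2$ the path is regular and $\sC$ holds at most $\alpha^2r$ jobs on $[u_1,\alpha^{-2}r]$. We argue on this event. All times below are at most $Kr/\alpha<\alpha^{-2}r$, so the budget is respected and $\sR$ stays busy.

By \eqref{e:E}, the work entering $\sE$ in $(s,t]$, for $s\ge u_1$, is at most $(1-\alpha/2)(t-s)+2\alpha^2r$. So $\sE$ empties at some time in $[u_1,Kr/\alpha]$. Its later busy periods have length and content at most $K\alpha r\le r$.

\emph{Step 1: a long busy period at $\sE$.}
Since $\mu_{15}-\mu_{13}\le3\alpha$, we have $Q_{14}(t)+Q_{15}(t)\ge r-3\alpha t-o(r)$. Hence the first time $t_1\ge u_1$ with $Q_{15}\le\alpha^2r$ satisfies
\[
r/(4\alpha)\le t_1\le Kr/\alpha .
\]
Call a job \emph{old} if it is in stages 1--10 at some time in $[0,u_1]$. There are at most $Kr$ old jobs. By Lemma~\ref{l:hold} with $w=\alpha^2r/2$ and $\ell$ large, no other job leaves stage 8 by time $t_1$.

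If $\mathcal H$ is nonempty at $t_1$, let $a$ be the later of $u_1$ and the start of its current busy period. During $[a,t_1]$ it holds only old jobs, jobs that were at $\sC$ just before $a$, and jobs arriving from $a$ on. By \eqref{e:work}, $t_1-a\le Kr$. So $\mathcal H$ holds at most $Kr$ jobs at $t_1$.

\emph{Step 2: a batch in stage 9.}
The work at $\sE$ at time $t_1$ is at most $m_{15}\alpha^2r+\eta Kr/\alpha\le2\alpha^2r$. So $\sE$ empties at a time $t_2\le t_1+r$. At most $Kr$ jobs have left stage 9 by then, and the core stages other than 9 hold at most $Kr$ jobs. Counting arrivals, $z=Q_9(t_2)$ satisfies
\[
\lambda r/(5\alpha)\le\lambda t_1-Kr\le z\le Kr/\alpha .
\]
As $\alpha$ is small, every quantity $Kr$ below is a negligible fraction of $z$. We now measure time from $t_2$.

Let $t_3$ be the first time at which stage 9 is empty. Since $Z_2(0,t]\le Kr+1.02\lambda t$, in both lines $D_9(0,t]\ge19t-Kr$ for $t\le t_3$. Together with $\mu_9\le20.2$, this gives
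\[
z/21\le t_3\le z/18 .
\]

\emph{Step 3, priority line.}
We have $Q_{10}(t)\ge\min(19t-Kr,z)-10.1t-o(r)$. This is positive on $[v_1,z/11]$ for some $v_1=Kr$. Let $t_4$ be the first time after $v_1$ with $Q_{10}=0$. Then $z/11\le t_4\le z$.

On $[v_1,t_4)$ stage 1 is blocked. So stages 2--7 receive no jobs, and by \eqref{e:work} they are empty on $[v_2,t_4]$ for some $v_2=Kr$. Station $\sE$ is empty at some time in $[v_2,v_2+r]$, after which stage 8 stays empty. Since $v_2+r<t_3<t_4$, stage 9 is empty on $[t_3,t_4]$. At time $t_4$, therefore, stages 2--10 are empty, $Q_{14}+Q_{15}\le2r$, and $j=Q_1(t_4)\ge\lambda(t_4-v_1)-o(r)\ge\lambda z/30$.

\emph{Step 3, FIFO line.}
Let $t_4$ be the time at which all jobs present at $\sA$ at time $t_3$ have left $\sA$. This requires at least $z$ services in stage 10, and $z/11\le t_4\le z$. The jobs present at $\sA$ at time 0 have left it by some $v_1=Kr$.

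Consider the jobs leaving stage 1 in an interval $(a,b]\subset[v_1,t_4]$. Their arrival times span an interval $[a',b']\subset[0,t_3]$, and their number is at most $\lambda(b'-a')+K\Delta(a',b')$. Station $\sS$ is busy during $[a',b']$, and all the jobs it then sends to $\sA$ are served in $(a,b]$. As $\mu_9m_{10}\ge1.96$,
\[
b-a\ge1.96(b'-a')-K\Delta(a',b')-\Delta(a,b).
\]
Regularity now gives $b'-a'\le0.6(b-a)+O(\log r)$, and then
\begin{equation}\label{e:slow}
D_1(a,b]\le\lambda(b-a)+O(\log r),\qquad v_1\le a\le b\le t_4 .
\end{equation}
So the group $\{\sP,\sV,\sC,\sD\}$ receives work at most $0.3(b-a)+O(\log r)$ in such intervals. It holds $O(\log r)$ jobs on $[v_2,t_4]$ for some $v_2=Kr$. On that interval \eqref{e:E} holds with $O(\log r)$ in place of $2\delta r$. Station $\sE$ is empty at some time in $[v_2,v_2+r]$, and so holds $O(\log r)$ jobs on $[v_2+r,t_4]$.

Consequently, on $[t_3,t_4]$, the bound \eqref{e:slow} holds for $D_8$. Station $\sS$ is empty at $t_3$, so it holds $O(\log r)$ jobs on this interval, and \eqref{e:slow} holds there for $D_9$ as well.

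At time $t_4$ the queue at $\sA$ consists of the jobs that joined it in $(t_3,t_4]$. So $j=Q_1(t_4)=\lambda(t_4-t_3)+o(r)\ge\lambda z/30$. If a segment of this queue has $i$ jobs of stage 1 and joined over a time $u$, then regularity gives $\lambda u\le2i+O(\log r)$. By the bound on $D_9$, the segment has at most $2i+O(\log r)$ jobs of stage 10.

In both lines $\lambda^2r/(150\alpha)\le j\le Kr/\alpha$. For small $\alpha$ this gives $10r\le j\le\alpha^{-2}r$, and $Q(t_4)$ is primed.
\end{proof}

\begin{lemma}\label{l:B}
Let $j$ be large, let $Q(0)$ be primed of size $j$, and let $Q_{13}(0)\ge j$. Then $\mathcal I(j/5)$ is reached within budget $2j$ with probability at least $\exp(-O(\log^{\gamma-2}j))$.
\end{lemma}

\begin{proof}
Let $\xi$ be a small absolute multiple of $\eta$, and let $M$ be given by Lemma~\ref{l:fluct}(ii) with $\eps=1/2$. Put $h_0=1$ in the priority line and $h_0=c_0\log j$ in the FIFO line. Let $h$ be a large absolute integer multiple of $\lceil h_0+M\rceil$.

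We prescribe the first $O(h)$ transitions. They occur only at $\sA,\sP,\sV$, and they move $h$ jobs out of stage 1 and then empty stages 2 and 3. All rates are bounded above and below. So with probability $e^{-O(h)}$ these transitions occur in order, with no others, each within unit time. Afterwards $Q_4\ge h$ and $Q_1=j-h$. Restart time there, and work on the event, of probability at least $1/2$, that $\Delta(0,t)\le\xi t+M$ for all $t$. Write $e(t)$ for any quantity of the form $K(h_0+M+\xi t)$.

We claim that
\begin{equation}\label{e:block}
Q_4(t)>(h+\eta t)/2,\qquad0\le t\le j/2 .
\end{equation}
Suppose that it first fails at $t^*\le j/2$. We show that for $t\le t^*$,
\begin{equation}\label{e:two}
D_1(0,t]\ge1.5t-e(t),\qquad Z_7(0,t]\le\eta t/10+e(t).
\end{equation}
In the priority line stage 5 is not served before $t^*$, so stages 6--10 stay empty and both bounds are clear.

In the FIFO line the first $i\le j-h$ jobs of stage 1, with the jobs ahead of them, bring work at most $0.21i+h_0$ to $\sA$. This gives the first bound. For the second, a visit to $\sC$ that begins at $u$ and ends at $v\le t^*$ waits for at least $(h+\eta u)/2$ completions in stage 4. So $v-u\ge0.49\eta u-\xi v$, and hence $v\ge(1+\eta/4)u$. A job that both enters and leaves stage 5 in $(0,t]$ must therefore have entered by time $t(1+\eta/4)^{-\ell}$. At most $Kt(1+\eta/4)^{-\ell}+e(t)$ jobs have thus been in stage 7 by time $t$. The second bound follows for $\ell$ large.

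Considering the last time at which stage 2 is empty, \eqref{e:two} gives $D_2(0,t]\ge\mu_2t-e(t)$. The same argument for stage 3 gives
\[
D_3(0,t]\ge\min(\mu_2,\mu_3)\,t-\mu_3Z_7(0,t]-e(t)\ge(\mu_4+0.8\eta)t-e(t).
\]
Hence $Q_4(t^*)\ge h+0.8\eta t^*-e(t^*)$. By the choice of $\xi$ and $h$ this exceeds $(h+\eta t^*)/2$, a contradiction. This proves \eqref{e:block}.

Apply Lemma~\ref{l:hold} on $[j/4,j/2]$ with $w=\eta j/8$. For $\ell$ large, $Q_{14}(j/2)\ge D_{13}(j/4,j/2]\ge j/5$. Also $Q_{\le10}(j/2)\ge j-D_6(0,j/2]\ge j/5$. Finally, the core began with at most $3j+O(\log j)$ jobs and has received at most $0.6j$ more. So $g(j/2)\le4j$, and the state is in $\mathcal I(j/5)$. The budget used is at most $1.1j+O(h)\le2j$.
\end{proof}

Call a state \emph{charged, of size $n$}, if $Q_{13}=n$, $\|Q\|\le2n$ and $g\le n^{3/4}$.

\begin{prop}\label{p:outer}
From a charged state of large size $n$, a charged state of size at least $2n$ is reached within time $O(n)$ with probability at least $\exp(-O(\log^{\gamma-1}n))$.
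\end{prop}

\begin{proof}
By Lemma~\ref{l:poly} and Markov's inequality, $\{g\le r_0\}$ is reached within budget $n/4$ with probability at least $1/2$. Fix a large integer $r_1\ge r_0$. With probability bounded below, the next transitions are $r_1$ arrivals and $r_1$ completions at $\sR$, all within unit time. The state is then in $\mathcal I(r_1)$.

Lemmas~\ref{l:A} and~\ref{l:B} lead from $\mathcal I(r)$ to some $\mathcal I(r')$ with $r'\ge2r$, within budget $5\alpha^{-2}r\le\alpha^{-3}r$. Repeat this as long as $r\le\alpha^4n$. These turns use total budget at most $2\alpha n$, so $Q_{13}\ge n/2$ throughout and the lemmas apply. There are at most $\log_2n$ turns. With probability at least $\exp(-O(\log^{\gamma-1}n))$ we thus reach, within time $n$, a state with
\[
Q_{\le10}\ge\alpha^4n,\qquad\|Q\|\le3n .
\]

Restart time there. By Theorem~\ref{t:drain}(i), with probability $1-o(1)$ the path is regular and $g\le(3n)^{2/3}$ on $[3K_3n,\beta^{-2}n]$. Since $\mu_{11}-\lambda\le\beta=\alpha^5$,
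\[
Q_{\le11}(t)\ge\alpha^4n-\beta t-o(n).
\]
So the first time $t_1\ge3K_3n$ with $Q_{11}\le\beta n$ is at least $n/(2\alpha)$. By \eqref{e:work} it is at most $Kn/\beta$. By Lemma~\ref{l:hold} with $w=\beta n/2$ and $\ell$ large, no job arriving after $3K_3n$ leaves stage 12 by $t_1$. Hence $Q_{12}(t_1)\ge\lambda t_1-Kn$.

The work at $\sB$ at time $t_1$ is at most $m_{11}\beta n+\eta Kn/\beta\le K\beta n$. The work entering $\sB$ in a later interval of length $u$ is at most $(1-\beta/2)u+o(n)$. So $\sB$ empties within a further time $Kn$. At that moment
\[
Q_{13}\ge\lambda t_1-Kn,\qquad\|Q\|\le\lambda t_1+Kn,\qquad g\le(3n)^{2/3}.
\]
Since $t_1\ge n/(2\alpha)$ and $\alpha$ is small, this state is charged, of size at least $2n$.
\end{proof}

\begin{proof}[Proof of the lower bound and of Part 3 of Theorem~\ref{t:main}]
Fix a large $n_1$. From the empty state, the state with $n_1$ jobs in stage 13 and no others is reached within unit time with positive probability. It is charged. Apply Proposition~\ref{p:outer} until the size is at least $s$. This takes at most $\log_2s$ steps and total time $O(s)$, and it succeeds with probability at least $\exp(-O(\log^\gamma s))$. With probability bounded below, no transition occurs in the next unit of time. So for some $t_s=O(s)$,
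\[
\int_0^{t_s}\pr_0(\|Q(t)\|\ge s)\,dt\ge\exp(-O(\log^\gamma s)).
\]
As in \cite{GM}, invariance gives $\pi(0)\,\pr_0(\|Q(t)\|\ge s)\le\pi\{\|x\|\ge s\}$ for every $t$. The lower bound in Part 2 follows on dividing by $t_s$.

Finally, $\pr_0(\|Q(t)\|\ge2\lambda t)\le\pr(D_0(t)\ge2\lambda t)=e^{-\Omega(t)}$, whereas $\pi\{\|x\|\ge2\lambda t\}\ge\exp(-O(\log^\gamma t))$. This proves Part 3.
\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{l:fluct}]
We use Bernstein's inequality for martingales \cite[Appendix B]{SW}. If a martingale starts at zero, has jumps bounded by $a$, and has predictable quadratic variation at most $v$, then its maximal absolute value is at least $y$ with probability at most $2\exp(-y^2/(2(v+ay)))$.

For $k\ge1$ the jumps of $M_k$, and the growth rate of its predictable quadratic variation, are at most $m_k\le K$, whatever the value of $\ell$. For $M_0$ they are at most $1$. Hence
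\[
\pr(\Delta(s,t)>1+2y)\le K\exp\Bigl(-\frac{y^2}{K(t-s+y)}\Bigr).
\]
For (i), take $y$ to be a large absolute multiple of $\sqrt{(t-s+\log r)\log r}$, so that the right side is $O(r^{-3})$, and sum over integers $s\le t\le Tr+1$. For (ii), apply the bound to the intervals of length $2^i$, $i\ge0$, on each side of $\sigma$ (truncated at zero), with $y=(\xi2^{i-1}+M-2)/2$. The sum over $i$ tends to zero as $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:walk}]
Let $w=m_4+m_5$ and $\theta=40\eta$. The process $W$ jumps up by $w$ at rate at most $\mu_3$, and by $m_{14}$ at rate at most $\mu_{13}$. While $W>0$ it jumps down by $1/\nu_c$ at rate $\nu_c$, where $c$ is the class in service at $\sC$. By the choice of rates, $\mu_3w+\mu_{13}m_{14}\le1+5\eta$ and $\mu_3w^2/3\ge1/4$.

Use $e^y-1\ge y$, and $1-e^{-y}\le y-y^2/3$ for $0\le y\le1$. While $W>0$, the drift of $e^{-\theta W}$ divided by $e^{-\theta W}$ is at least
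\[
\theta-\mu_3(\theta w-\theta^2w^2/3)-\theta\mu_{13}m_{14}\ge-5\eta\theta+\theta^2/4=\theta^2/8 .
\]
So $\exp(-\theta W(t)-\theta^2t/8)$, stopped at the first zero $\tau$ of $W$, is a bounded submartingale. Therefore
\[
1-\theta W(0)\le e^{-\theta W(0)}\le\pr(\tau\le t)+e^{-\theta^2t/8}.\qedhere
\]
\end{proof}

\end{document}
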